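\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}

\title{Bet-Size Abstraction and Translation with Tight Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Programs for poker and other betting games usually keep only $k$ of the legal bet sizes, and translate the opponent's other bets onto these. The known guarantees for this approach decay as $1/k$, and it has been unknown whether a good choice of sizes and translation mapping can do better. We determine the optimal worst-case rate. In two-player zero-sum betting games with $R$ stages, where each wager multiplies the stake by at most $M$, the least achievable exploitability is
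\[
\Theta\Big(\min\Big\{1,\ M^{R-1}\min\Big\{1,\frac{\ln M}{k}\Big\}\Big(\frac1k+\kappa\Big)\Big\}\Big).
\]
Here $\kappa$ measures the dependence between the players' private signals, and the hidden constants are absolute. Deep-stack pot-limit games with independent hands therefore have rate $1/k^2$, for every deck and showdown rule. The upper bound uses a translation mapping whose error is controlled by folding frequencies alone.

We also show that the quadratic rate needs each of its hypotheses. The optimal rate falls back to $1/k$ if the hands are correlated, if the sizes are fixed before the game is known, or if a stack limit constrains later wagers.
\end{abstract}

\section{Introduction}

In a two-player zero-sum game, an equilibrium strategy secures the value of the game against every opponent. Such a strategy can be computed in time polynomial in the size of the game tree~\cite{KMS96}. When players choose how much to bet, however, the tree is enormous, since every legal amount starts its own subtree~\cite{Johanson13}.

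The usual response is \emph{action abstraction}~\cite{GSS08,Sandholm15}. A short menu of bet sizes is kept at each decision point, and a strategy is computed for the resulting game. A real opponent is not bound by the menus, so the strategy also needs an \emph{action translation} mapping, which treats each off-menu bet as one on the menu. Schnizlein et al.~\cite{SBS09} showed that deterministic translation can be very exploitable, and proposed randomizing it. Ganzfried and Sandholm~\cite{GS13} derived the widely used \emph{pseudo-harmonic} mapping from the exact solutions of simplified poker games, and supported it with axioms and experiments. Translation has nevertheless remained a weakness: Lis\'y and Bowling~\cite{LB17} won about two big blinds per hand from a program with no card abstraction by betting off its menus. Later programs re-solve the game during play~\cite{Moravcik17,BS17}, but they still use short menus of sizes.

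Less is known in theory. Kroer and Sandholm~\cite{KS15} bounded the loss from discretizing a continuous action space. For Lipschitz payoffs their bound is linear in the grid width, and hence of order $1/k$ for $k$ sizes. Their later framework~\cite{KS18} decomposes abstraction error for general games. Schmid et al.~\cite{SMH14} showed that some exact equilibrium uses few actions at each decision, but their bound grows with the amount of private information, and it does not address answering the opponent's bets. Hawkin et al.~\cite{HHS11} and Brown and Sandholm~\cite{BS14} tune bet sizes by local optimization. To our knowledge, two basic questions have remained open. How many bet sizes does an $\epsilon$-optimal strategy need? Is there a translation mapping that provably improves on rounding?

We answer both questions for betting games whose rules refer to bet sizes only as multiples of the pot. The games may have any number of betting rounds, any distribution of public and private cards, and any showdown rule. We first give a mapping, \emph{harmonic translation}, that differs from the pseudo-harmonic one in a single coefficient. With this coefficient, the values of all later play cancel from the error. What remains is a product of two factors: the width of the menu gap containing the bet, and the increase in the probability of folding across that gap.

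The second factor is the source of the improved rate. A probability can rise by at most one in total, so $k$ well-placed sizes make both factors $O(1/k)$. This argument requires the folding probability to look the same from all of the bettor's hands, and we charge for the failure of that requirement through the dependence parameter $\kappa$. A dual argument handles the player's own bets. Together they show that, with independent hands, $O(\epsilon^{-1/2})$ sizes suffice where the previous bounds asked for $O(\epsilon^{-1})$.

Finally, we prove a lower bound that matches in all four parameters $k,R,M,\kappa$. It applies to every translation mapping, and also to re-solving with menus of $k$ sizes. For no-limit games in which the stacks constrain later wagers, we show that the rate of simple rounding cannot be improved.

\section{Betting games and abstraction concepts}

A \emph{betting game} $\Gamma$ is a two-player zero-sum game with perfect recall and $R$ stages. It has a finite set of legal \emph{sizes} $\Lambda\subseteq[1,M]$ with largest element $M$. None of our bounds depends on $|\Lambda|$. Nature draws finite-valued signals $(x_j,y_j,z_j)_{j\le R}$ from a joint distribution $P$, independently of play. At the start of stage $j$, one player privately observes $x_j$, the other privately observes $y_j$, and both observe $z_j$.

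The \emph{stake} is initially $1$. In each stage one player is the \emph{mover}. She either passes or, if wagering is allowed, \emph{wagers} a size $s\in\Lambda$. After a wager, the other player either \emph{folds}, which ends the game and costs him the current stake, or \emph{calls}, which multiplies the stake by $s$. All moves are public. If nobody folds, Player~1 receives the final stake times a number $g\in[-1,1]$.

The identity of the mover, and whether wagering is allowed, may depend on the public signals so far and on which earlier stages contained a wager. The number $g$ may depend on all signals and on which stages contained a wager. None of these depends on the sizes wagered. A \emph{public history} at stage $j$ consists of $z_1,\dots,z_j$ and the moves of the earlier stages. We write
\[
L=\ln M,\qquad K=\sum_{j=1}^R M^{j-1}.
\]

In poker, the stake is half the pot, and a bet of $p$ times the pot is a wager of size $1+2p$. A raise is a call followed by a wager in the next stage, with no new cards. Pot-limit poker with deep stacks and a bounded number of raises thus has $M=3$. We do not model minimum-raise rules or the rounding of bets to whole chips. A no-limit game with a single wager is covered by taking $M$ to be the stack. General stack limits are treated in Section~\ref{sec:lower}.

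\subsection{Exploitability and dependence}

The \emph{exploitability} of a strategy is the value of the game to its player, minus the least expected payoff that the strategy obtains against any opponent. By Kuhn's theorem~\cite{Kuhn53} we may pass freely between mixed and behavioral strategies.

When a stage $j$ is fixed, we write $x,y,z$ for the sequences of signals through that stage, and $P_j$ for their joint distribution. Let $P_j^\circ(x,y,z)=P(z)P(x\mid z)P(y\mid z)$.

\begin{definition}
The \emph{dependence} of $\Gamma$ is
$\displaystyle\kappa=\max_{j\le R}\ \frac12\sum_{x,y,z}\big|P_j(x,y,z)-P_j^\circ(x,y,z)\big|$.
\end{definition}

Thus $\kappa=0$ when the private signals are independent given the public ones, as when each player rolls private dice. In Texas Hold'em the only dependence is that the two hands cannot share a card, and $\kappa=1-\binom{45}{2}/\binom{47}{2}<0.085$.

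\subsection{Abstractions}

An \emph{abstraction} $G$ assigns a \emph{menu} $G_h\subseteq\Lambda$ to each public history $h$ at which wagering is allowed. Every menu contains the smallest and the largest legal size. The abstract game $\Gamma_G$ allows only the sizes in $G_h$ at $h$. We say that $G$ has \emph{$k$ sizes} if $|G_h|\le k$ at all histories of $\Gamma_G$. The two players may use different abstractions.

For an integer $n\ge1$, the \emph{base grid} consists of $\min\Lambda$ and, for $i=1,\dots,n$, the largest legal size not exceeding $M^{i/n}$, when there is one. It has at most $n+1$ elements. Suppose that a menu contains the base grid, that $s$ is off the menu, and that $B$ is the next menu size above $s$. Then $s$ and $B$ lie in a common interval $[M^{(i-1)/n},M^{i/n}]$, so
\begin{equation}\label{eq:width}
1-\frac sB\ \le\ w:=\min\Big\{1,\frac Ln\Big\}.
\end{equation}

\subsection{Harmonic translation}

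Let $\sigma$ be a behavioral strategy in $\Gamma_G$. We call its player the \emph{defender} and the other player the \emph{opponent}, and we write $y$ and $x$ for their respective private signals. A \emph{bracket rule} chooses, for each history $h$ of $\Gamma_G$ at which the opponent may wager and each $s\in\Lambda\setminus G_h$, two sizes $A,B\in G_h$ with $A<s<B$. They need not be adjacent on the menu.

\begin{definition}
The \emph{harmonic translation} $\hat\sigma$ of $\sigma$ is the following strategy in $\Gamma$. The defender maintains an \emph{abstract history} $h$ in $\Gamma_G$ and always acts as $\sigma$ does there. Public signals and on-menu moves are copied into $h$. When the opponent wagers $s\notin G_h$, she privately records the wager as $A$ with probability
\[
\lambda=\frac{1/s-1/B}{1/A-1/B},
\]
and as $B$ otherwise.
\end{definition}

The strategy $\hat\sigma$ is well defined because the rules do not depend on past sizes. The defender never uses the real size $s$ again. The choice of $\lambda$ makes $\lambda s/A+(1-\lambda)s/B=1$, and so the following expressions agree:
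\begin{equation}\label{eq:eta}
\eta:=\lambda\Big(\frac sA-1\Big)=(1-\lambda)\Big(1-\frac sB\Big)=\frac{(s-A)(B-s)}{s(B-A)}.
\end{equation}
In particular, $0\le\eta\le1-s/B$.

If the three bets are written as pot fractions $p_A<p<p_B$, then
\[
\lambda=\frac{(p_B-p)(1+2p_A)}{(p_B-p_A)(1+2p)}.
\]
The pseudo-harmonic mapping~\cite{GS13} is the same formula with both coefficients $2$ replaced by $1$. As an example, let the menu contain a half-pot bet and a pot-sized bet, and let the opponent bet three quarters of the pot. Then $A=2$, $s=5/2$ and $B=3$. We get $\lambda=2/5$, against $3/7$ for the pseudo-harmonic mapping, and $\eta=1/10$. Suppose that the defender folds to the two menu bets with probabilities $1/3$ and $1/2$. The next section shows that the off-menu bet then gains at most $1/60$ of the stake, however the rest of the game is played.

\section{Translated strategies have bounded exploitability}

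We begin with a single off-menu wager. In the following statement, $V$ is the opponent's value per unit of stake in the abstract game, $f_a$ is the probability that the defender folds to size $a$, and $V_a$ is the opponent's value per unit of stake after she calls it.

\begin{proposition}\label{pro:local}
Let $1\le A<s<B$, and suppose that $f_a+a(1-f_a)V_a\le V$ for $a\in\{A,B\}$. Then
\[
\lambda\big[f_A+s(1-f_A)V_A\big]+(1-\lambda)\big[f_B+s(1-f_B)V_B\big]\ \le\ V+\eta\,(f_B-f_A).
\]
\end{proposition}
\begin{proof}
Multiplying the hypothesis by $s/a>0$ gives
\[
f_a+s(1-f_a)V_a\ \le\ \frac sa\,V+\Big(1-\frac sa\Big)f_a .
\]
Average these two inequalities with weights $\lambda$ and $1-\lambda$. The coefficient of $V$ is $1$. By~\eqref{eq:eta}, the coefficients of $f_A$ and $f_B$ are $-\eta$ and $\eta$.
\end{proof}

We now add up these errors over the whole game. Let $\beta(\sigma)$ be the opponent's best-response payoff against $\sigma$ in $\Gamma_G$. Let $\varphi_h(a,y)$ be the probability that $\sigma$ folds to size $a$ at $h$ with signals $y$. Let $r_h(y)$ be the product of the defender's action probabilities along $h$.

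Fix a strategy $\pi$ of the opponent in $\Gamma$, and let it play against $\hat\sigma$. Write $c_j$ for the real stake and $h_j$ for the abstract history at the start of stage $j$. Define
\[
E_j=\E\Big[c_j\,\eta\,\big(\varphi_{h_j}(B,y)-\varphi_{h_j}(A,y)\big)\Big],
\]
where $A,B,\eta$ belong to the opponent's off-menu wager at stage $j$. The quantity inside the expectation is zero if he makes no such wager.

\begin{theorem}\label{the:translation}
For every betting game, abstraction, abstract strategy $\sigma$, bracket rule and opponent strategy $\pi$, the expected payoff of $\pi$ against $\hat\sigma$ is at most $\beta(\sigma)+\sum_{j=1}^R E_j$.
\end{theorem}
\begin{proof}
Consider a stage $j$, the opponent's signals $x$, and an abstract history $h$ with public signals $z$. In $\Gamma_G$, the opponent's belief about all the remaining signals is $P$ conditioned on $(x,z)$ and reweighted by $r_h(y)$. Let $V(x,h)$ be the largest expected payoff, per unit of current stake, that he can obtain against $\sigma$ in the rest of $\Gamma_G$ under this belief.

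In the real game, let $\mathcal F_j$ consist of $x$, the real public history and the abstract history $h_j$, all taken just after the signals of stage $j$. Given the signals, the probability of such a pair of histories is $r_{h_j}(y)$ times a product of the opponent's action probabilities and the translation probabilities. This product does not depend on $y$ or on future signals. The law of the remaining signals given $\mathcal F_j$ is therefore the belief at $(x,h_j)$. The same holds if we also condition on a move by the opponent at the start of the stage, and on how it is translated.

Let $Y_j=c_jV(x,h_j)$ if the game reaches stage $j$. If it has already ended, or if $j=R+1$, let $Y_j$ be the opponent's realized payoff. Then $\E Y_1=\beta(\sigma)$, and $\E Y_{R+1}$ is the payoff that we wish to bound.

Suppose first that the defender is the mover at stage $j$, or that the opponent passes or makes an on-menu wager. The opponent's choice is then also available in $\Gamma_G$, and the real and abstract stakes change by the same factor. By the optimality of $V$, the conditional expectation of $Y_{j+1}$ is at most $Y_j$.

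Suppose next that he wagers $s\notin G_{h_j}$. For $a\in\{A,B\}$, let $f_a$ be the expectation of $\varphi_{h_j}(a,y)$ under the belief. Let $V_a$ be the expectation of $V$ at the next stage, given that the defender calls $a$. At the last stage we use the showdown payoff per unit of stake instead, and if $f_a=1$ we set $V_a=0$. Wagering $a$ is available in $\Gamma_G$, so
\[
f_a+a(1-f_a)V_a\le V(x,h_j).
\]
If $s$ is recorded as $a$, the conditional expectation of $Y_{j+1}$ is $c_j[f_a+s(1-f_a)V_a]$. Proposition~\ref{pro:local} now gives
\[
\E[Y_{j+1}\mid\mathcal F_j,s]\ \le\ Y_j+c_j\,\eta\,(f_B-f_A).
\]
Taking expectations over all cases yields $\E Y_{j+1}\le\E Y_j+E_j$. Summing over $j$ completes the proof.
\end{proof}

Two techniques in this proof come from the study of imperfect-recall abstraction. Comparing merged information sets after rescaling their payoffs goes back to Lanctot et al.~\cite{Lanctot12}. Kroer and Sandholm~\cite{KS16} combine such rescaling with local errors that are weighted by the probability of reaching them, and they charge separately for mismatched chance distributions, as we do in Proposition~\ref{pro:decouple}. The additional step here is to mix two rescalings so that the continuation values cancel.

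Even with the folding probabilities bounded crudely, we get a first-order guarantee for every abstract equilibrium.

\begin{corollary}\label{cor:first}
Suppose that every menu contains the base grid, and that $B$ is always the next menu size above $s$. Then the harmonic translation of any equilibrium strategy of $\Gamma_G$ has exploitability at most $2Kw$.
\end{corollary}
\begin{proof}
By~\eqref{eq:width}, $E_j\le M^{j-1}w$. Each player's translated strategy thus secures her abstract value up to $Kw$. It follows that the values of $\Gamma$ and $\Gamma_G$ differ by at most $Kw$.
\end{proof}

Theorem~\ref{the:translation} says that translation costs nothing when the defender folds to $A$ and $B$ equally often. This property characterizes the harmonic weights.

\begin{proposition}\label{pro:unique}
Let $1\le A<s<B$, and suppose that $s$ is recorded as $A$ with a fixed probability $\lambda'\ne\lambda$, and as $B$ otherwise. There are a one-stage game with $\kappa=0$ and a strategy $\sigma$ for the menu $\{A,B\}$ that folds to both sizes with probability $1/2$, such that wagering $s$ earns more than $\beta(\sigma)$.
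\end{proposition}
\begin{proof}
Let $\theta=\lambda's/A+(1-\lambda')s/B$, so that $\theta\ne1$. Let $e\in\{-1,1\}$ be the sign of $\theta-1$. The opponent is the mover and has no private signal. The defender has two equally likely hands, against which the opponent's showdown payoffs are $e/A$ and $e/B$. She calls only $A$ with the first hand and only $B$ with the second. Either menu size earns $(1+e)/2$, and passing earns no more. Wagering $s$ earns $(1+e\theta)/2$, which is larger by $|\theta-1|/2$.
\end{proof}

\section{Small abstractions and algorithms}

We now choose the menus so that the errors $E_j$ are of second order. For an abstract history $h$ with public signals $z$, define the defender's \emph{fold weight} and \emph{reach weight}
\[
F_h(a)=\sum_yP(y\mid z)\,r_h(y)\,\varphi_h(a,y),\qquad \bar r_h=\sum_yP(y\mid z)\,r_h(y).
\]
Neither depends on the opponent's signals, and $0\le F_h(a)\le\bar r_h$.

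From here on we use the following bracket rule. The size $B$ is the next menu size above $s$, and $A$ is a menu size below $s$ with the largest fold weight. Write
\[
d_h(s)=\max\{0,\,F_h(B)-F_h(A)\}.
\]
A \emph{gap} is the set of legal sizes strictly between two consecutive menu sizes. The function $d_h$ is constant on each gap $I$, and its value $d_h(I)$ is the increase across $I$ of the running maximum of $F_h$ over the menu. Hence
\begin{equation}\label{eq:telescope}
\sum_I d_h(I)\le\bar r_h .
\end{equation}
This holds even when $F_h$ is not monotone, which is the reason for allowing non-adjacent brackets.

We also need weights for the opponent. Given all signals through stage $j$, the probability that the abstract history is $h$ and that the opponent then wagers $s$ factors as $\rho(x,h,s)\,r_h(y)$. Here $\rho$ collects his action probabilities and the translation probabilities, summed over real histories. Define his \emph{wager weights}
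\[
m_h(s)=\sum_xP(x,z)\,\rho(x,h,s),\qquad \bar m_h=\sum_{s\in\Lambda}m_h(s).
\]

\begin{proposition}\label{pro:decouple}
Suppose that every menu contains the base grid. Suppose also that, at every abstract history $h$ of stage $j$ at which the opponent may wager,
\begin{equation}\label{eq:balanced}
\sum_{s\notin G_h}m_h(s)\,d_h(s)\ \le\ \frac{\bar m_h\bar r_h}{n}.
\end{equation}
Then $E_j\le M^{j-1}w\,(1/n+2\kappa)$.
\end{proposition}
\begin{proof}
Fix $(x,y,z)$. Summing over the histories $h$ with public signals $z$, we have
\begin{equation}\label{eq:disjoint}
\sum_{h,s}\rho(x,h,s)\,r_h(y)\le1,
\end{equation}
because the terms are probabilities of disjoint events. Let $\rho^c$ be defined like $\rho$, with each real history weighted by its stake, so that $0\le\rho^c\le M^{j-1}\rho$. Then $E_j=\sum_{x,y,z}P_j(x,y,z)\,\xi(x,y,z)$, where
\[
\xi(x,y,z)=\sum_h\sum_{s\notin G_h}\rho^c(x,h,s)\,r_h(y)\,\eta\,\big(\varphi_h(B,y)-\varphi_h(A,y)\big).
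\]
By~\eqref{eq:width} and~\eqref{eq:disjoint}, $|\xi|\le M^{j-1}w$. Replacing $P_j$ by $P_j^\circ$ therefore changes the sum by at most $2\kappa M^{j-1}w$.

The sizes $A$ and $B$ depend only on $h$ and $s$. Under $P_j^\circ$, the sum over $y$ thus produces $F_h(B)-F_h(A)$, and
\[
\sum_{x,y,z}P_j^\circ\,\xi\ \le\ M^{j-1}w\sum_h\sum_{s\notin G_h}m_h(s)\,d_h(s)\ \le\ \frac{M^{j-1}w}{n}\sum_h\bar m_h\bar r_h .
\]
Averaging~\eqref{eq:disjoint} under $P_j^\circ$ shows that $\sum_h\bar m_h\bar r_h\le1$.
\end{proof}

There are two ways to satisfy~\eqref{eq:balanced}. If the bettor's strategy is known, we can give every gap a small wager weight. If the defender's strategy is known, we can give every gap a small increase in fold weight. Our main result uses the first way for a player's own bets and the second for the bets that she faces.

\begin{theorem}\label{the:upper}
For every betting game, either player $i$, and every integer $n\ge1$, there are an abstraction with $3n+1$ sizes and an abstract strategy for Player~$i$ whose harmonic translation has exploitability at most
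\[
2K\min\Big\{1,\frac{\ln M}{n}\Big\}\Big(\frac1n+2\kappa\Big).
\]
\end{theorem}
\begin{proof}
Let $\epsilon_j=M^{j-1}w(1/n+2\kappa)$. We call the other player $-i$.

We first restrict the wagers of Player~$i$, one stage at a time. We construct abstract games $\Gamma=\Gamma^0,\Gamma^1,\dots,\Gamma^R$. In $\Gamma^j$, her menus at stages $1,\dots,j$ have at most $2n+1$ sizes and contain the base grid, and all other menus equal $\Lambda$. Let $v^j$ be the value of $\Gamma^j$ to Player~$i$.

Given $\Gamma^{j-1}$, let $\pi$ be an optimal strategy for Player~$i$ in it. At each stage-$j$ history $h$ where she may wager, compute the wager weights $m_h(s)$ of $\pi$. No translation takes place before stage $j$, so these weights depend on $\pi$ and $P$ alone. Let the menu at $h$ consist of the base grid and, for $l=1,\dots,n$, the smallest size $s$ with
\[
\sum_{s'\le s}m_h(s')\ge l\,\bar m_h/n .
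\]
Every gap then has wager weight at most $\bar m_h/n$. These menus define $\Gamma^j$.

Let $\tau$ be an optimal strategy for Player~$-i$ in $\Gamma^j$, so that $\beta(\tau)=v^j$. We apply Theorem~\ref{the:translation} with Player~$-i$ as the defender and $\pi$ as the opponent. The strategy $\pi$ can make off-menu wagers only at stage $j$. There, the bound on the gap weights and~\eqref{eq:telescope} give~\eqref{eq:balanced}. By Proposition~\ref{pro:decouple}, $\pi$ earns at most $v^j+\epsilon_j$ against $\hat\tau$. On the other hand, Player~$-i$ is unrestricted in $\Gamma^{j-1}$, so $\pi$ earns at least $v^{j-1}$ against $\hat\tau$. Hence $v^j\ge v^{j-1}-\epsilon_j$, and
\begin{equation}\label{eq:own}
v^R\ \ge\ v^0-\sum_j\epsilon_j .
\end{equation}

We next restrict the wagers of Player~$-i$. Let $\sigma$ be an optimal strategy for Player~$i$ in $\Gamma^R$, and let her be the defender. At each history $h$ where Player~$-i$ may wager, $F_h$ is defined on all of $\Lambda$. For $l=0,\dots,n$, let $s_l$ be the smallest legal size with $F_h(s_l)\ge l\,\bar r_h/n$, when there is one. In particular $s_0=\min\Lambda$. Let the menu at $h$ consist of the base grid, the sizes $s_l$, and their immediate predecessors in $\Lambda$. It has at most $3n+1$ elements. Together with the menus of Player~$i$ in $\Gamma^R$, these menus define $G$.

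We claim that $d_h(s)\le\bar r_h/n$ for every off-menu $s$. Let $l\le n$ be the largest index with $F_h(B)\ge l\,\bar r_h/n$. Then $s_l\le B$ and $F_h(B)\le(l+1)\bar r_h/n$. If $s_l=B$, the predecessor of $B$ is on the menu, so the gap below $B$ is empty. That is impossible, because this gap contains $s$. Therefore $s_l<B$, and since $s_l$ is on the menu, $s_l<s$. By the choice of $A$,
\[
F_h(A)\ \ge\ F_h(s_l)\ \ge\ l\,\bar r_h/n\ \ge\ F_h(B)-\bar r_h/n,
\]
which proves the claim. Thus~\eqref{eq:balanced} holds at every stage and for every opponent strategy.

The game $\Gamma_G$ is obtained from $\Gamma^R$ by removing options of Player~$-i$. So $\sigma$ restricts to a strategy in $\Gamma_G$ with $\beta(\sigma)\le-v^R$. By Theorem~\ref{the:translation} and Proposition~\ref{pro:decouple}, $\hat\sigma$ secures at least $v^R-\sum_j\epsilon_j$ in $\Gamma$. With~\eqref{eq:own}, its exploitability is at most $2\sum_j\epsilon_j$.
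\end{proof}

The proof is an algorithm. It solves the $R+1$ games $\Gamma^0,\dots,\Gamma^R$, for example by sequence-form linear programming~\cite{KMS96}, and reads the menus off their solutions. Its running time is polynomial in the size of $\Gamma$. For fixed $R$ and $M$ and independent hands, the resulting $\epsilon$-optimal strategy is stored on $O(\epsilon^{-R/2})$ betting sequences for each sequence of public signals. A first-order bound such as Corollary~\ref{cor:first} calls for $O(\epsilon^{-R})$.

\section{Lower bounds}\label{sec:lower}

We now show that Theorem~\ref{the:upper} is optimal. The obstruction lies in the player's own bets, so it is unaffected by how she handles off-menu bets.

\begin{theorem}\label{the:lower}
Let $R,k\ge1$, $M>1$ and $\kappa\in[0,1]$, and put
\[
N=2(k+1),\qquad \delta=\frac1{32}\min\Big\{1,\frac{\ln M}{2N}\Big\}\Big(\frac1N+\kappa\Big).
\]
There is a betting game with $R$ stages, largest size $M$ and dependence at most $\kappa$ that has the following property. Suppose that a strategy of Player~1 uses at most $k$ sizes at each public history in which all earlier wagers have size $M$. Then its exploitability is at least $\min\{1,M^{R-1}\delta/2\}$.
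\end{theorem}

The proof is in Appendix~\ref{app:lower}. It gives each of the bettor's hands its own best size. The loss from any other size is exactly proportional to the size error times the resulting change in the folding probability, which is the product that appears in Proposition~\ref{pro:local}.

Since $M$ is on every menu, the theorem covers every strategy obtained from an abstraction with $k$ sizes by a mapping that leaves on-menu wagers unchanged. Combining the two bounds gives the rate.

\begin{corollary}\label{cor:rate}
Let $k\ge4$ and $M\ge2$. Over betting games with $R$ stages, largest size $M$ and dependence at most $\kappa$, the worst-case exploitability of the best translated strategy from the best abstraction with $k$ sizes is
\[
\Theta\Big(\min\Big\{1,\ M^{R-1}\min\Big\{1,\frac{\ln M}{k}\Big\}\Big(\frac1k+\kappa\Big)\Big\}\Big),
\]
with absolute constants.
\end{corollary}
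\begin{proof}
Apply Theorem~\ref{the:upper} with $n=\lfloor(k-1)/3\rfloor\ge k/6$, and note that $K\le2M^{R-1}$. Also, either player can secure $-1$ by always passing and folding, so this strategy has exploitability at most $2$. The lower bound is Theorem~\ref{the:lower}.
\end{proof}

The menus in Theorem~\ref{the:upper} depend on the game, and this is necessary. Appendix~\ref{app:lower} also shows that a menu fixed in advance can lose $\Omega(\min\{1,(\ln M)/k\})$, even with one stage and $\kappa=0$. This matches Corollary~\ref{cor:first}.

Our last result concerns stack limits. A \emph{capped game} is defined like a betting game, except that a wager names the new stake. This stake must be at least the current one, and must belong to a fixed finite set $\mathcal C\subseteq[1,C]$ that contains $1$ and $C$. The size of one wager now affects how much can be wagered later, so the rescaling in Proposition~\ref{pro:local} is no longer valid. No other argument can take its place.

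\begin{theorem}\label{the:capped}
Let $k\ge2$.
\begin{enumerate}
\item[(a)] In every capped game, each player has a strategy that rounds all wagers to a set of at most $k$ stakes and has exploitability at most $2(C-1)/(k-1)$.
\item[(b)] There is a capped game with $R=2$, $C=60$ and $\kappa=0$ in which every strategy of Player~1 that uses at most $k$ wagers at the first stage has exploitability at least $1/(256(k+1))$.
\end{enumerate}
\end{theorem}

Part~(a) is the standard rounding bound, of the same order as that of Kroer and Sandholm~\cite{KS15}. Part~(b) shows that its dependence on $k$ is optimal. Both are proved in Appendix~\ref{app:capped}.

\section{Discussion}

We determined the worst-case cost of keeping $k$ bet sizes. It is of order $1/k^2$ when the rules refer only to multiples of the pot and the hands are independent. Correlated hands add a term of order $\kappa/k$, and stack limits can raise the cost to order $1/k$.

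Our results are worst-case statements, and we have not run experiments. In particular, Proposition~\ref{pro:unique} does not say that harmonic translation outperforms the pseudo-harmonic mapping in any given poker game. Theorem~\ref{the:translation} does suggest a rule that would be easy to test: place additional sizes in the gaps where the product of $\eta$ and the increase in folding probability is largest.

The main algorithmic question concerns how the menus are found. Theorem~\ref{the:upper} applies to a particular abstract strategy, which it constructs by solving the unabstracted game. For an arbitrary abstract equilibrium, we have the bounds of Theorem~\ref{the:translation} and Corollary~\ref{cor:first}. We do not know whether the quadratic rate can be reached while solving only games with $O(\epsilon^{-1/2})$ sizes per menu. It would also be useful to know which showdown rules restore the quadratic rate under stack limits.

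\appendix

\section{Proof of Theorem~\ref{the:lower}}\label{app:lower}

\begin{proof}
We first construct a one-stage game between a bettor and a caller. Let $T=\{M^{l/N}:l=1,\dots,N\}$, and let $\Lambda$ be any finite subset of $[1,M]$ that contains $T$. The bettor's private signal $t$ is uniform on $T$. The caller privately observes two things. The first is an independent fair coin, which makes him \emph{flexible} or \emph{stubborn}. The second is a hint $\iota$, which equals $t$ with probability $\kappa$ and a blank symbol $\bot$ otherwise. The joint distribution and the product of its marginals agree on the event $\iota=\bot$, so the dependence is at most $\kappa$.

Define
\[
q_\bot(s)=1-\frac{\ln s}{L},\qquad
q_t(s)=\begin{cases}1& s<t,\\ 1/2& s=t,\\ 0& s>t.\end{cases}
\]
Each of these functions is nonincreasing and equals $1$ at $s=1$. The bettor's showdown payoff per unit of stake is $1/t$ against a flexible caller and $-q_\iota(t)/t$ against a stubborn one.

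Suppose that the bettor wagers $s=t$. Against a flexible caller she earns $1$ whatever he does, and against a stubborn one she earns at least $-q_\iota(t)$. She thus secures
\[
v_0=\E\big[\tfrac12(1-q_\iota(t))\big].
\]

Now let $\tau$ be the strategy in which the stubborn caller always calls, and the flexible caller calls size $s$ with probability $q_\iota(s)$. Given $(t,\iota)$, and writing $q=q_\iota$, the payoff from wagering $s$ against $\tau$ is
\begin{equation}\label{eq:payoff}
\frac12\Big[1-q(s)+q(s)\frac st\Big]-\frac12\,q(t)\frac st
\ =\ \frac{1-q(t)}2-\frac12\,\big|q(s)-q(t)\big|\,\Big|\frac st-1\Big| .
\end{equation}
The equality uses the monotonicity of $q$. Passing earns the value of~\eqref{eq:payoff} at $s=1$. It follows that the game has value $v_0$.

Suppose that the bettor uses a set $S$ of at most $k$ sizes. Call $t$ \emph{far} if $|\ln(s/t)|\ge L/(2N)$ for all $s\in S\cup\{1\}$. The points $\ln t$ are spaced $L/N$ apart, so each element of $S\cup\{1\}$ rules out at most one $t$. At least half of $T$ is therefore far. For far $t$ and $s\in S\cup\{1\}$,
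\[
\Big|\frac st-1\Big|\ \ge\ 1-e^{-L/(2N)}\ \ge\ \frac12\min\Big\{1,\frac L{2N}\Big\},
\]
and, averaging over the hint,
\[
\E_\iota\big|q_\iota(s)-q_\iota(t)\big|\ \ge\ \frac{1-\kappa}{2N}+\frac\kappa2\ \ge\ \frac14\Big(\frac1N+\kappa\Big).
\]
By~\eqref{eq:payoff}, each far $t$ loses at least $2\delta$. The bettor thus earns at most $v_0-\delta$ against $\tau$.

We now build the game with $R$ stages. In stages $1,\dots,R-1$ there are no signals, and Player~2 is the mover and may wager. At stage $R$, a fair public coin decides which player is the bettor, and the one-stage game is dealt and played at the current stake. The dependence is still at most $\kappa$. The value is $0$, since either player can avoid folding before stage $R$ and then play optimally in whichever role the coin assigns.

Let Player~2 wager $M$ in each of the first $R-1$ stages. At stage $R$, let him play $\tau$ as the caller and wager $t$ as the bettor. If Player~1 folds before stage $R$, she receives at most $-1$. Her decision to do so is independent of the signals of stage $R$. If she reaches that stage, her conditional expected payoff is at most
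\[
M^{R-1}\cdot\tfrac12\big[(v_0-\delta)-v_0\big]=-M^{R-1}\delta/2 .
\]
This proves the theorem.
\end{proof}

The same calculation handles a menu $S$ of $k$ sizes that is fixed before the game is chosen, provided that $\Lambda\supseteq T$. Choose one far $t$, and consider the one-stage game in which the bettor always has this signal and the hint always equals $t$. This game has dependence $0$. By~\eqref{eq:payoff}, restricting the bettor to $S$ loses at least $\frac18\min\{1,L/(2N)\}$.

\section{Proof of Theorem~\ref{the:capped}}\label{app:capped}

\begin{proof}
(a) Let $d=(C-1)/(k-1)$. Keep the stake $1$ and, for $l=1,\dots,k-1$, the largest legal stake not exceeding $1+ld$. Rounding a legal stake up to the next kept stake increases it by at most $d$. Let a player follow an optimal strategy of the game with the kept stakes, rounding the opponent's wagers up. The abstract stake is then always the rounded real stake, so her own wagers are legal, and the real and abstract payoffs differ by at most $d$. An abstract opponent can simulate any real one by remembering the unrounded stakes. Each player therefore secures her abstract value up to $d$, and has exploitability at most $2d$.

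(b) Let $N=2(k+1)$ and $t_l=1+l/N$ for $l=1,\dots,N$. Let $\mathcal C$ be any finite subset of $[1,60]$ that contains $1$, $60$ and all the $t_l$. Player~1 is the mover at both stages and may wager at both. At stage~1 she privately observes a uniform index $l$. At stage~2 both players observe an independent uniform vector $z\in\{-1,1\}^N$. Player~2 has no private signal, so $\kappa=0$. We call Player~1 \emph{strong} if $z_l=1$ and \emph{weak} otherwise. Her showdown payoff per unit of stake is $t_l/60$ when she is strong and $-1/2$ when she is weak.

Suppose that she wagers to $t_l$ at stage~1, and at stage~2 wagers to $60$ if strong and passes if weak. If Player~2 folds at once, she receives $1\ge t_l/4$. Otherwise she receives $t_l$ when strong, whether or not he calls, and $-t_l/2$ when weak. The value of the game is thus at least $\E[t_l]/4$.

We next define a strategy for Player~2. He always calls at stage~1. Let $s$ be the stake after that stage, with $s=1$ after a pass. Put
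\[
a_j=\begin{cases}\dfrac1{4N(s-t_j)}&\text{if }|s-t_j|\ge\dfrac1{2N},\\[2mm] 0&\text{otherwise,}\end{cases}
\qquad\quad
p(z)=\frac12+\frac14\sin\Big(\sum_{j=1}^Na_jz_j\Big).
\]
Facing a wager to $u$ at stage~2, he calls if $s\ge3$ or $u\le30$. Otherwise he calls with probability $p=p(z)\in[1/4,3/4]$.

Fix $l$ and write $t=t_l\in(1,2]$. If $s\ge3$, Player~1 earns at most $t$ when strong and at most $-s/2$ when weak. Her expected payoff is then at most $t/4-1/4$.

Now let $s<3$. When she is strong, passing or wagering to $u\le30$ earns at most $t/2\le\min\{s,t\}$, and wagering to $u>30$ earns $(1-p)s+put/60$. In both cases she earns at most $(1-p)s+pt$. When she is weak, passing or wagering to $u\le30$ earns at most $-s/2$, and wagering to $u>30$ earns
\[
(1-p)s-\frac{pu}2\ \le\ \frac94-\frac{15}4\ \le\ -\frac s2 .
\]
With $\bar p=\E[p(z)\mid z_l=1]$, her expected payoff is therefore at most
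\begin{equation}\label{eq:capped}
\frac12\big[(1-\bar p)s+\bar pt\big]-\frac s4\ =\ \frac t4-\frac12(s-t)\Big(\bar p-\frac12\Big).
\end{equation}

The coordinates of $z$ are independent and symmetric, so
\[
\bar p-\frac12=\frac14\sin(a_l)\prod_{j\ne l}\cos(a_j).
\]
We have $|a_j|\le1/2$ for all $j$. Since the $t_j$ are spaced $1/N$ apart,
\[
\sum_ja_j^2\ \le\ \frac2{16}\sum_{m\ge0}\frac1{(m+1/2)^2}\ =\ \frac{\pi^2}{16}.
\]
Hence $\prod_{j\ne l}\cos(a_j)\ge1-\pi^2/32>2/3$. Also $\sin(a)/a>3/4$ for $0<|a|\le1/2$. If $|s-t|\ge1/(2N)$, these bounds give
\[
(s-t)\Big(\bar p-\frac12\Big)\ \ge\ \frac18\,(s-t)\,a_l\ =\ \frac1{32N}.
\]
Otherwise $a_l=0$ and $\bar p=1/2$. By~\eqref{eq:capped} and the case $s\ge3$, Player~1 never earns more than $t/4$ in expectation, and she earns at most $t/4-1/(64N)$ whenever $|s-t|\ge1/(2N)$.

A strategy with at most $k$ first-stage wagers produces at most $k+1$ values of $s$. Each of them is at distance less than $1/(2N)$ from at most one $t_l$. At least half of the indices $l$ therefore lose $1/(64N)$, and the exploitability is at least $1/(128N)=1/(256(k+1))$.
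\end{proof}

\end{document}
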